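\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Convergence of Replica-Exchange Molecular Dynamics for Deterministic Constant Temperature Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rescaling rules of replica-exchange molecular dynamics keep the canonical distribution stationary. With a deterministic thermostat, which need not be ergodic, this does not show that a simulation samples that distribution. We prove that it does when at least three temperatures are used. In a periodic box, configurational time averages converge to canonical averages for almost every initial state and all but countably many exchange intervals. The potential needs only mild regularity and may be singular. The result covers the Gaussian, Nos\'e-Hoover, Nos\'e-Hoover chain, and Nos\'e-Poincar\'e thermostats, and it remains true with no thermostat at all. We obtain corresponding results for confined systems and isolated molecules with distinct normal-mode frequencies, and for Metropolis-corrected integrators with finite time steps.
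\end{abstract}

\maketitle

Replica-exchange molecular dynamics (REMD)~\cite{sugita} carries the replica-exchange method~\cite{hukushima} over from Monte Carlo to molecular dynamics (MD) and is a standard tool for sampling biomolecules. Mori and Okamoto~\cite{mori} determined, for several constant temperature algorithms, how the momenta and thermostat variables should be rescaled at an exchange so that detailed balance holds (for thermostat chains, see ref.~\cite{review}). Detailed balance makes the canonical distribution stationary, but it does not imply that a simulation converges to it. The convergence results known to us use random dynamics within each replica (see, e.g., refs.~\cite{dupuis,menz,surjanovic}), while treatments of deterministic dynamics assume ergodicity.~\cite{nadler,nagai} This assumption can fail: the Nos\'e-Hoover thermostat with a large mass is not ergodic for a harmonic oscillator.~\cite{legoll} Cooke and Schmidler,~\cite{cooke} who studied the numerical integrators of deterministic thermostats, concluded that REMD based on them also fails to be ergodic.

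In this letter we strengthen the result of ref.~\cite{mori} from stationarity to convergence. In Theorems 1 and 2 the algorithm is unchanged, and the only random numbers are those that accept or reject exchanges. The reason for convergence is the rescaling itself. In the variables that it leaves fixed, free flight and force enter the equations of motion with different powers of the temperature, and three temperatures suffice to separate them. The general idea that switching between flows can produce ergodicity is known.~\cite{bakhtin,benaim}

Consider $M\ge3$ replicas and temperatures $T_1<\dots<T_M$, and put $\beta_m=1/k_{\rm B}T_m$ and $a_m=(k_{\rm B}T_m)^{1/2}$. We use mass-weighted coordinates $q$ in a flat torus of dimension $n$ or in $\mathbb{R}^n$. For $N$ atoms with zero total momentum, the overall translations are factored out and $n=3N-3$. We assume the following about the potential energy $E$:
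\begin{enumerate}
\item[(i)] $E$ is bounded below and is $C^2$ on the complement $\Omega$ of a closed set $\Sigma$. In each bounded region, the $\epsilon$-neighborhood of $\Sigma$ has volume $o(\epsilon)$.
\item[(ii)] Each $e^{-\beta_mE}$ is integrable.
\item[(iii)] Every level set of $E$ has zero volume.
\end{enumerate}
Condition (i) allows collisions of atoms with repulsive cores (codimension 3) and the collinear geometries at which angle and torsion terms are singular (codimension 2). Condition (iii) holds for every nonconstant $E$ that is real analytic on $\Omega$.

A replica at $T_m$ is described by $x=(q,z)$ with $z=(u,\eta)$. Here $u=p/a_m$ is the reduced momentum, and $\eta\in\mathbb{R}^r$ are reduced thermostat variables. We consider equations of motion given by the vector fields
\begin{equation}\label{X}
X_m=a_mA-a_m^{-1}B+C_m,\qquad A=u\cdot\partial_q,\qquad B=\nabla E\cdot\partial_u .
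\end{equation}
Let $\nu(dz)$ be the standard normal distribution of $u$ times a smooth positive probability density of $\eta$ that is independent of $m$. The thermostat term $C_m$ is a smooth vector field in $z$ that is divergence free with respect to $\nu$ and satisfies $\int|C_m|\,d\nu<\infty$. Then $X_m$ is divergence free with respect to the probability measure
\begin{equation}
\mu_m(dx)\propto e^{-\beta_mE(q)}\,dq\,\nu(dz).
\end{equation}
We call the thermostat \emph{uniform} if $C_m$ does not depend on $m$. We call it \emph{global} if $C_m=\alpha_m\,u\cdot\partial_u+\gamma_m\cdot\partial_\eta$, where $\alpha_m$ and $\gamma_m$ are smooth functions of $|u|^2$ and $\eta$. Newtonian dynamics, $C_m=0$, is both uniform and global.

For a Nos\'e-Hoover chain~\cite{hoover,martyna} with velocities $\zeta_k$ and masses $Q_{m,k}$, put $\kappa_{m,k}=a_m/Q_{m,k}^{1/2}$ and $\eta_k=\zeta_k/\kappa_{m,k}$. Then $\nu$ is standard normal and
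\begin{equation}\label{chain}
C_m=\kappa_{m,1}\big[-\eta_1u\cdot\partial_u+(|u|^2-n)\partial_{\eta_1}\big]
+\sum_{k=2}^r\kappa_{m,k}\big[-\eta_k\eta_{k-1}\partial_{\eta_{k-1}}+(\eta_{k-1}^2-1)\partial_{\eta_k}\big].
\end{equation}
The Nos\'e-Hoover thermostat is the case $r=1$. These thermostats are global for arbitrary masses. They are also uniform when the masses are proportional to $T_m$, which is the choice made in the simulations of ref.~\cite{mori}. Separate chains on each degree of freedom, with such masses, are uniform as well.

For the Nos\'e-Poincar\'e thermostat,~\cite{bond} let $s$ be the thermostat coordinate, $\pi$ its momentum, and $\tilde p$ the virtual momentum. On the shell where the Nos\'e Hamiltonian equals its prescribed value, $p=\tilde p/s$ and $\zeta=\pi/Q$ obey the Nos\'e-Hoover equations, and $s$ is a function of the other variables. The rescaling of $s$ in ref.~\cite{mori} maps shell to shell. This case is therefore included in eq.~(\ref{chain}).

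For the Gaussian constraint method,~\cite{evans} which we call \emph{isokinetic}, $\nu$ is instead the uniform distribution on the sphere $|u|^2=n-1$. Equation (\ref{X}) holds with $C_m=0$ and with $\nabla E$ in $B$ replaced by its component tangent to the sphere.

In all these cases the rescaling rules of refs.~\cite{sugita,mori,review} say that \emph{$q$, $u$, and $\eta$ are unchanged by an exchange}. (Temperature-independent variables were used in a related way in ref.~\cite{nagai}.) Let $\sigma(i)$ be the temperature label of replica $i$. The stationary distribution of the whole system is
\begin{equation}
\mu(\sigma,dx_1\cdots dx_M)=\frac1{M!}\prod_{i=1}^M\mu_{\sigma(i)}(dx_i).
\end{equation}
If $\sigma(i)=m$ and $\sigma(j)=m+1$, the two labels are exchanged with probability
\begin{equation}
w=\min(1,e^{-\Delta}),\qquad \Delta=(\beta_{m+1}-\beta_m)[E(q_i)-E(q_j)].
\end{equation}
A \emph{cycle} is a fixed sequence of $\ell\ge1$ MD segments of duration $\tau$ and of exchange attempts, in which every neighboring pair of temperatures is tried at least once. The usual alternation of even and odd pairs has $\ell=2$.

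We say that an integrable observable $O$ is \emph{sampled correctly} if, for almost every initial state, its average over the first $J$ cycles tends to $\int O\,d\mu$ with probability one as $J\to\infty$. For a function of the configuration currently at $T_m$, this limit is the canonical average at $T_m$. Below, $O(\sigma,q)$ denotes a function of $\sigma$ and the coordinates of all replicas, and $O(\sigma,q,u)$ may also depend on their momenta.

\medskip\noindent\textbf{Theorem 1.} \emph{Let the configuration space be a torus with $n\ge2$, and let the thermostat be global, uniform, or isokinetic. For all but countably many $\tau$, the following hold.}

(a) \emph{Every observable $O(\sigma,q)$ is sampled correctly.}

(b) \emph{If there is no vector $v\ne0$ with $v\cdot\nabla E\equiv0$, every observable $O(\sigma,q,u)$ is sampled correctly. For global and isokinetic thermostats this condition is also necessary.}
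\medskip

We begin with some preliminaries. For a bounded function $F$ and a $C^1$ vector field $Y$, the equation $YF=0$ is meant in the sense of distributions. It is equivalent to invariance of $F$ under the local flow of $Y$. The smooth fields that annihilate $F$ are closed under commutators and under linear combinations with smooth coefficients. We write $Y^{[i]}$ for $Y$ acting on replica $i$.

By (i), there are cutoffs $\chi_\epsilon(q)$ that vanish near $\Sigma$, tend to 1 on $\Omega$, and satisfy $\int|\nabla\chi_\epsilon|\,dq\to0$ locally. Multiplying test functions by them shows that $YF=0$ extends across $\Sigma$ whenever $Y$ is smooth there. Applied to the indicator of a component of $\Omega$, this shows that $\Omega$ is connected.

The same cutoffs show that the dynamics is well defined. Let $0\le\chi\le1$ have compact support in the domain of $X_m$. A trajectory that ceases to exist must leave this support, and the local flow preserves $\mu_m$. The probability that it ceases to exist within time $t$ is thus at most
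\[
\int(1-\chi)\,d\mu_m+t\int|X_m\chi|\,d\mu_m .
\]
Take for $\chi$ the product of $\chi_\epsilon$ and cutoffs at large $|q|$ and $|z|$. Choosing first the radius in $q$, then $\epsilon$, and then the radius in $z$ makes the bound arbitrarily small. Hence almost every trajectory exists for all times, and the MD evolution defines a strongly continuous unitary group $U_t$ on $L^2(\mu)$.

Let $K$ be the transition operator of one cycle, and let $\mathcal I$ be the $\sigma$-algebra generated by the bounded solutions of $KF=F$. By the ergodic theorem for stationary Markov chains,~\cite{lasserre} the time average of $O$ converges almost surely to the conditional expectation of $O$ given $\mathcal I$. It therefore suffices to show that $O$ is independent of $\mathcal I$ under $\mu$.

\medskip\noindent\textbf{Lemma.} \emph{For all but countably many $\tau$, every bounded solution of $KF=F$ is independent of $\sigma$ and satisfies}
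\begin{equation}\label{inv}
\sum_{i=1}^M X^{[i]}_{\sigma(i)}F=0\qquad\text{\emph{for every permutation }}\sigma .
\end{equation}

\noindent\emph{Proof.} Let $P_m$ be the operator of an exchange attempt between $T_m$ and $T_{m+1}$, and let $\sigma'$ be the proposed permutation. Since $P_m$ preserves $\mu$,
\[
\|G\|^2-\|P_mG\|^2=\int w(1-w)\,|G(\sigma',x)-G(\sigma,x)|^2\,d\mu .
\]
By (iii), $\Delta\ne0$ almost everywhere, so $0<w<1$ for one of the two directions of the exchange. Thus $\|P_mG\|=\|G\|$ implies $G(\sigma',x)=G(\sigma,x)$ almost everywhere, and hence $P_mG=G$.

The operator $K$ is a product of the contractions $U_\tau$ and $P_m$. If $KF=F$, no factor can lower the norm. Each $P_m$ therefore fixes the function on which it acts, which is one of the functions $U_{k\tau}F$. It follows that $U_{\ell\tau}F=F$.

By the spectral theorem, $F$ is then a sum of eigenfunctions of the group $U_t$ with frequencies in $(2\pi/\ell\tau)\mathbb Z$. Since $L^2(\mu)$ is separable, the group has only countably many eigenfrequencies. For all but countably many $\tau$, none of the nonzero ones lies in that set (this observation is standard; cf.\ ref.~\cite{pugh}). For such $\tau$ we have $U_tF=F$ for all $t$. Hence $F$ itself is unchanged by every neighboring transposition. These generate all permutations, so $F$ is independent of $\sigma$, and $U_tF=F$ gives eq.~(\ref{inv}). $\square$
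\medskip

We now use the three temperatures. Subtracting two instances of eq.~(\ref{inv}) that differ by a transposition gives
\[
(X_m-X_l)^{[i]}F=(X_m-X_l)^{[j]}F
\]
for all $i\ne j$ and all $m,l$. Consequently $(Y^{[i]}-Y^{[j]})F=0$ for every $Y=\sum_mc_mX_m$ with $\sum_mc_m=0$. Because $a_1,a_2,a_3$ are distinct, the three vectors $(1,a_m,a_m^{-1})$ are linearly independent. We can thus choose the $c_m$ so that $\sum c_m=0$, $\sum c_ma_m=1$, and $\sum c_ma_m^{-1}=0$. With $C'=\sum c_mC_m$, we obtain
\begin{equation}\label{free}
\big[(A+C')^{[i]}-(A+C')^{[j]}\big]F=0 .
\end{equation}
The force no longer appears in this equation. For a uniform or isokinetic thermostat $C'=0$, and a second choice of the $c_m$ isolates $B$, so that
\begin{equation}\label{AB}
(A^{[i]}-A^{[j]})F=0,\qquad (B^{[i]}-B^{[j]})F=0 .
\end{equation}

\noindent\emph{Proof of Theorem 1.} Equation (\ref{free}) extends across $\Sigma$ to the whole torus. Let $f$ be the Fourier coefficient of $F$ with respect to $(q_i,q_j)$ at wave vectors $(\xi,\xi')$, where $\xi\ne0$. Then
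\begin{equation}\label{fourier}
Df=-\ii\,(\xi\cdot u_i-\xi'\cdot u_j)f,\qquad D=C'^{[i]}-C'^{[j]} .
\end{equation}
If $C'=0$, this gives $f=0$, because $\xi\cdot u_i\ne\xi'\cdot u_j$ almost everywhere.

For a global thermostat, write $u=|u|e$ and $y=(|u|,\eta)$. The field $D$ acts only on $(y_i,y_j)$, does not depend on the directions, and is divergence free with respect to the distribution $\bar\nu$ of $(y_i,y_j)$. Fix $e_j$ and the variables of the other replicas outside a null set. For almost every $e$, the function $f_e(y_i,y_j)$ obtained by setting $e_i=e$ satisfies eq.~(\ref{fourier}). For two such directions, the product rule along trajectories of $D$ gives
\[
D(f_e\overline{f_{e'}})=-\ii\,\xi\cdot(e-e')\,|u_i|\,f_e\overline{f_{e'}} .
\]
Integrate this against $\chi\,d\bar\nu$, where $\chi$ cuts off $|u_i|,|u_j|\lesssim\epsilon$ and $|y_i|,|y_j|\gtrsim R$. The left side is bounded by a constant times $\int|D\chi|\,d\bar\nu$. The cutoffs at small speed contribute $o(1)$ as $\epsilon\to0$, since the radial component of $C'$ is locally $O(|u|)$. The remaining cutoffs contribute $O(1/R)$, since $C'$ is integrable. Therefore
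\[
\xi\cdot(e-e')\int|u_i|\,f_e\overline{f_{e'}}\,d\bar\nu=0 .
\]
Thus functions $f_e$ with different values of $\xi\cdot e$ are orthogonal in the separable space $L^2(|u_i|\,d\bar\nu)$. Only countably many values of $\xi\cdot e$ can occur with $f_e\ne0$. For $n\ge2$ each value is taken on a null set of directions, so again $f=0$.

Hence $F$ is independent of every $q_i$ and depends only on $z_1,\dots,z_M$. Under $\mu$ these variables are independent of $(\sigma,q)$, which proves (a).

For (b), note that the terms $A^{[i]}F$ in eq.~(\ref{inv}) now vanish. The remaining terms depend on $q_i$ only through $\nabla E(q_i)$. Comparing two values $q,q'\in\Omega$ of $q_i$ gives
\[
[\nabla E(q)-\nabla E(q')]\cdot\partial_{u_i}F=0,
\]
with the tangential component understood in the isokinetic case. Suppose that $v$ is orthogonal to all these differences. Then $v\cdot\nabla E$ is constant on $\Omega$. By (i), almost every line parallel to $v$ avoids $\Sigma$. Since $E$ is bounded below on such a line, the constant is zero, and so $v=0$ by hypothesis. The differences therefore span $\mathbb{R}^n$, and $F$ is independent of every $u_i$. It depends only on the thermostat variables, which are independent of $(\sigma,q,u)$.

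Conversely, let $v\cdot\nabla E\equiv0$ with $v\ne0$. For a global or isokinetic thermostat, the time derivative of $v\cdot u_1$ is a multiple of $v\cdot u_1$. Its sign is thus conserved, although the mean of this sign is zero. $\square$
\medskip

Next we treat systems without periodic boundaries. These include isolated molecules, the kind of system simulated in ref.~\cite{mori}. A condition of distinct frequencies, like the one below, was used in ref.~\cite{lnt} for a stochastic thermostat and harmonic potentials.

\medskip\noindent\textbf{Theorem 2.} \emph{Let the configuration space be $\mathbb{R}^n$, let $E$ be real analytic on $\Omega$, and let the thermostat be uniform. For all but countably many $\tau$, the following hold.}

(a) \emph{If $E$ has a stationary point at which the Hessian has $n$ distinct nonzero eigenvalues, every observable $O(\sigma,q,u)$ is sampled correctly.}

(b) \emph{Consider a molecule of $N\ge5$ atoms in its center-of-mass frame, with $E$ and $\Omega$ invariant under rotations and with the thermostat (\ref{chain}). If $E$ has a stationary point at which the Hessian has $3N-6$ distinct nonzero eigenvalues, every observable $O(\sigma,q,u)$ that is invariant under rotation of each replica is sampled correctly.}

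\medskip\noindent\emph{Proof.} Put $d=n$ in (a) and $d=n-3$ in (b), and define
\[
E_1=|\nabla E|^2,\qquad E_{k+1}=\nabla E\cdot\nabla E_k .
\]
Take normal coordinates $q^1,\dots,q^n$ centered at the stationary point, with nonzero Hessian eigenvalues $\lambda_1,\dots,\lambda_d$. By induction,
\[
E_k=2^{k-1}\sum_{l\le d}\lambda_l^{k+1}(q^l)^2+O(|q|^3).
\]
At the point where $q^1=\dots=q^d=\epsilon$ and any other coordinates vanish, the Vandermonde formula gives
\[
\det\Big(\frac{\partial E_k}{\partial q^l}\Big)_{k,l\le d}
=2^{d(d+1)/2}\,\epsilon^d\prod_l\lambda_l^2\prod_{l<l'}(\lambda_{l'}-\lambda_l)+O(\epsilon^{d+1}).
\]
This analytic function is not identically zero, and $\Omega$ is connected. Hence $\nabla E_1,\dots,\nabla E_d$ are linearly independent on an open set of full measure.

Write $B_g=\nabla g\cdot\partial_u$ for a function $g(q)$, and let $H$ be the Hessian of $E$. Direct calculation gives
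\begin{equation}
Y\equiv[B,A]=\nabla E\cdot\partial_q-(Hu)\cdot\partial_u,\qquad [Y,B_g]=B_{\nabla E\cdot\nabla g}.
\end{equation}
For three different replicas $i,j,j'$, we have
\[
[B^{[i]}-B^{[j]},\,A^{[i]}-A^{[j']}]=Y^{[i]},\qquad [Y^{[i]},\,B^{[i]}-B^{[j]}]=B_{E_1}^{[i]} .
\]
By eq.~(\ref{AB}) both fields annihilate $F$. Further commutators with $Y^{[i]}$ give
\begin{equation}\label{kick}
\nabla E_k(q_i)\cdot\partial_{u_i}F=0\qquad(k=1,\dots,d).
\end{equation}

In case (a), $F$ is therefore independent of every $u_i$. The first of eqs.~(\ref{AB}) is then linear in $u_i$, and its coefficient gives $\partial_{q_i}F=0$. So $F$ depends only on the thermostat variables, which proves (a).

In case (b), regard $q$ as the $3\times(N-1)$ matrix of mass-weighted Jacobi vectors $q^\alpha$, and let $L=\sum_\alpha q^\alpha\times u^\alpha$. Configurations of rank less than three form an algebraic set of codimension $N-3\ge2$. Removing them leaves $\Omega$ connected. At the remaining configurations we have the orthogonal decomposition
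\[
u=u_{\rm rot}(q,L)+b,
\]
where $u_{\rm rot}$ is a rigid rotation and $b$ lies in the $d$-dimensional space $V_q$ of velocities with zero angular momentum. Since $E_k$ is rotation invariant, $\nabla E_k\in V_q$. Equation (\ref{kick}) thus shows that $F$ depends on $u_i$ only through $L_i$.

Use $(q,L,b)$ as local coordinates. Free flight conserves $L$, so
\[
A^{[i]}F=(u_{{\rm rot},i}+b_i)\cdot\partial_{q_i}F,
\]
where the derivative is taken at fixed $L_i$. The coefficient of $b_i$ in the first of eqs.~(\ref{AB}) shows that $h(q_i)\cdot\partial_{q_i}F=0$ for every smooth field $h(q)\in V_q$. Such fields generate all directions, a fact that goes back to Guichardet.~\cite{guichardet} Indeed, $h(q)=qS$ lies in $V_q$ for every symmetric matrix $S$, and commutators of these fields give $qS$ for every antisymmetric $S$. When $q$ has rank three, the matrices $qS$ with arbitrary $S$ fill the configuration space. Hence $F$ is a function of the $L_i$ and the thermostat variables only.

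Both $A$ and $B$ conserve $L$, so eq.~(\ref{inv}) reduces to $\sum_iC^{[i]}F=0$. By eq.~(\ref{chain}), $b_i$ enters this equation only through the term $|b_i|^2\partial_{\eta_{i,1}}F$, and so $\partial_{\eta_{i,1}}F=0$. The equation is then a polynomial in $\eta_{i,1}$, whose linear coefficient gives $L_i\cdot\partial_{L_i}F=0$. Thus $F$ depends only on the directions $L_i/|L_i|$ and on $\eta$.

Let $\bar F$ be the average of $F$ over independent rotations of the replicas. It depends only on $\eta$. Since $\mu$ is invariant under these rotations, a bounded rotation-invariant $O$ satisfies
\[
\int OF\,d\mu=\int O\bar F\,d\mu=\int O\,d\mu\int F\,d\mu .
\]
So the rotation-invariant observables are independent of $\mathcal I$. $\square$
\medskip

Theorems 1 and 2 concern the exact equations of motion. We now give a version for finite time steps. Let $E$ be smooth on $\Omega$, and let $\nu$ be invariant under $\mathcal R(q,z)=(q,-z)$. Let $\Psi_{m,h}$ be a reversible integrator of $X_m$ with step $h$. By this we mean that it is smooth in $(h,x)$ on an open set containing all points with $h=0$, that $\Psi_{m,0}$ is the identity, that $\partial_h\Psi_{m,h}|_{h=0}=X_m$, and that $\mathcal R\Psi_{m,h}$ is an involution of its domain. Symmetric splitting integrators have these properties.

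Replace each MD segment by a fixed positive number of the following steps. Draw $h\ge0$, common to all replicas, from a fixed distribution. A replica at $T_m$ moves from $x$ to $\Psi_{m,h}(x)$ with probability
\begin{equation}
\min\left[1,\ \frac{\rho_m(\Psi_{m,h}(x))}{\rho_m(x)}\,\Big|\det\frac{\partial\Psi_{m,h}}{\partial x}\Big|\right],
\end{equation}
where $\rho_m$ is the density of $\mu_m$. Otherwise, and also when $x$ is outside the domain, it moves to $\mathcal Rx$. This known step~\cite{leimkuhler,fang} is a Metropolis move with the involution $\mathcal R\Psi_{m,h}$, followed by $\mathcal R$, and so it preserves $\mu_m$. Neither momenta nor thermostat variables are resampled.

\medskip\noindent\textbf{Theorem 3.} \emph{Suppose that $h=0$ and every interval $0<h<\epsilon$ have positive probability, and that each exchange attempt is skipped with a fixed probability in $(0,1)$. Under the remaining hypotheses of Theorem 1 or 2, the observables listed there are sampled correctly, and condition (iii) is not needed. Moreover, from any initial distribution with a density, their joint distribution converges in total variation to its equilibrium form.}

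\medskip\noindent\emph{Proof.} Each factor of $K$ has the form $\delta+(1-\delta)K'$, where $0<\delta<1$ and $K'$ is a Markov operator preserving $\mu$. By strict convexity of the norm, such a factor preserves $\|G\|$ only if $K'G=G$. Thus $KF=F$ implies $K'F=F$ for every factor. For real $F$, the mean square change of $F$ in the move $K'$ is
\[
2\|F\|^2-2\langle F,K'F\rangle=0 .
\]
Exchanges are accepted with positive probability, so $F$ is independent of $\sigma$. All replicas accept their integrator steps with positive probability, so, along a sequence $h\to0$, $F$ is invariant almost everywhere under $\prod_i\Psi^{[i]}_{\sigma(i),h}$ on its domain. Integrate this identity against a test function, change variables, divide by $h$, and let $h\to0$. The result is eq.~(\ref{inv}). The proofs of Theorems 1 and 2 used only the conclusion of the Lemma, so the listed observables are again independent of $\mathcal I$.

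The adjoint $K^*$, which evolves densities, also has the form $\delta+(1-\delta)K''$ with a contraction $K''$. In the binomial expansion of $K^{*J}(1-K'')$, the absolute values of the coefficients sum to twice the largest binomial probability. Hence $\|K^{*J}(1-K'')\|\to0$. The orthogonal complement of the range of $1-K''$ is the fixed space of $K$, so $K^{*J}$ converges strongly to the conditional expectation given $\mathcal I$. By approximation this also holds in $L^1(\mu)$. Any initial density therefore converges in $L^1(\mu)$ to an $\mathcal I$-measurable density. By independence, the latter gives the listed observables their equilibrium distribution. $\square$
\medskip

Simple examples show that the hypotheses are needed.

First, three temperatures cannot be replaced by two in Theorem 2. For two replicas of the oscillator $E=\omega^2q^2/2$ without a thermostat, the quantity $\omega^2q_1q_2+p_1p_2$ is conserved by the motion. It is also conserved by the exchange, which multiplies $p_1$ and $p_2$ by reciprocal factors.

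Second, exceptional values of $\tau$ exist. For the same oscillator and any $M$, an MD segment with $\tau=2\pi/\omega$ is the identity.

Third, the condition on the frequencies cannot simply be dropped. If two modes of a harmonic potential have equal frequencies, every global thermostat conserves the sign of the angular momentum in their plane. Similarly, the direction of $L_i$ is conserved for an isolated molecule, so Theorem 2(b) must be restricted to suitable observables.

Fourth, the rescaling is essential. Without it and without a thermostat, each replica keeps its initial energy forever. With it, Newtonian dynamics already gives canonical averages by Theorems 1 and 2(a).

We have shown that the REMD rescaling rules do more than preserve the canonical distribution. With three or more temperatures they lead to convergence, even if the thermostat is not ergodic at any of these temperatures. The theorems give no rate of convergence, and they say nothing about a prescribed initial state or about the bias of uncorrected integrators. They therefore do not exclude failures in practical runs such as those reported in ref.~\cite{cooke}. Holonomic constraints, the isokinetic thermostat without periodic boundaries, and two temperatures in a periodic box remain to be treated.

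\end{document}
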